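\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{{\sf tw}}
\newcommand{\ex}{{\sf ex}}
\newcommand{\ETH}{{\sf ETH}}
\newcommand{\paw}{{\sf paw}}
\newcommand{\chair}{{\sf chair}}
\newcommand{\banner}{{\sf banner}}
\newcommand{\TM}[1]{\textsc{$#1$-TM-Deletion}}
\newcommand{\MD}[1]{\textsc{$#1$-M-Deletion}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{Hitting topological minors on bounded treewidth graphs:\\ an optimal algorithm and a dichotomy for all patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given a finite collection $\F$ of graphs, \TM{\F} (resp.\ \MD{\F}) asks for the fewest vertices whose removal leaves no member of $\F$ as a topological minor (resp.\ minor). We prove that, for every $\F$, \TM{\F} can be solved in time $2^{\Oh(\tw\log\tw)}\cdot n$ on $n$-vertex graphs of treewidth $\tw$. The previous general bound was double-exponential. We then determine, under the Exponential Time Hypothesis, the optimal dependence on $\tw$ of both problems when $\F=\{H\}$, for every graph $H$, connected or not. If $H$ has an edge, then \TM{\{H\}} is single-exponential exactly when every component of $H$ is a star, a star with one edge subdivided once, $C_3$, $C_4$, the \paw, or the \banner. For \MD{\{H\}}, the components must in addition be subcubic. In all other cases the optimal dependence is $2^{\Theta(\tw\log\tw)}$. This extends the algorithms and the dichotomy of Baste, Sau, and Thilikos, answers their question on topological minors, and corrects one of their lower bounds.
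\end{abstract}

\section{Introduction}

Fix a finite non-empty collection $\F$ of non-empty graphs. In \TM{\F}, the input is a graph $G$ and the task is to compute the minimum size of a set $S\subseteq V(G)$ such that no member of $\F$ is a topological minor of $G-S$. Replacing topological minors by minors gives \MD{\F}. Both families of problems include \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Vertex Planarization}. The topological version is the more general one: excluding finitely many minors amounts to excluding finitely many topological minors, while a bound such as ``maximum degree three'' can be expressed only topologically.

By Courcelle's theorem~\cite{Cou}, both problems can be solved in time $f(\tw)\cdot n$, where $n$ and $\tw$ are the number of vertices and the treewidth of $G$. The question is how fast $f$ has to grow, assuming the Exponential Time Hypothesis (\ETH)~\cite{IPZ}. An algorithm with $f(\tw)=2^{\Oh(\tw)}$ is called \emph{single-exponential}. For \textsc{Feedback Vertex Set}, such algorithms are given by the Cut\&Count technique~\cite{CNP} and by the rank-based approach~\cite{BCKN,FLPS}.

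Baste, Sau, and Thilikos studied this question in four articles. In~\cite{BST2} they gave single-exponential algorithms for \TM{\{H\}} when $H$ is a star, $P_4$, $C_4$, the \paw, the \chair, or the \banner. Together with the lower bounds of~\cite{BST3} and the $2^{\Oh(\tw\log\tw)}\cdot n^{\Oh(1)}$ algorithm for \MD{\F} of~\cite{BST4}, this settles \MD{\{H\}} for connected $H$. For \TM{\F}, the general bound was $f(\tw)=2^{2^{\Oh(\tw\log\tw)}}$, with $2^{\Oh(\tw\log\tw)}$ when $\F$ contains a planar subcubic graph~\cite{BST1}. Obtaining the latter bound for patterns with a vertex of degree four is left open in~\cite{BST2,BST3}, even for planar patterns on five vertices, and~\cite{BST1} asks whether some $\F$ rules out $f(\tw)=2^{o(\tw^2)}$. More recently, Lee, Sharma, and Wiederrecht~\cite{LSW} studied lower bounds for the minor version in terms of parameters larger than treewidth.

\head{Our results and techniques} The \emph{broom} $B_s$, for $s\ge2$, is $K_{1,s}$ with one edge subdivided once. Thus $B_2=P_4$ and $B_3$ is the \chair. The \paw\ and the \banner\ are $C_3$ and $C_4$ with one pendant edge. We call a connected graph \emph{tame} if it is a star $K_{1,s}$ with $s\ge0$, a broom, $C_3$, $C_4$, the \paw, or the \banner. We prove the following.
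\begin{itemize}
\item For \emph{every} $\F$, \TM{\F} can be solved in time $2^{\Oh(\tw\log\tw)}\cdot n$ (Theorem~\ref{thm:general}).
\item If all components of all graphs in $\F$ are tame, it can be solved in time $2^{\Oh(\tw)}\cdot n$ (Theorem~\ref{thm:single}).
\item For every graph $H$ with an edge, the optimal dependence for \TM{\{H\}} under the \ETH\ is $2^{\Theta(\tw)}$ if all components of $H$ are tame, and $2^{\Theta(\tw\log\tw)}$ otherwise. The same holds for \MD{\{H\}} with ``tame and subcubic'' in place of ``tame'' (Theorem~\ref{thm:dichotomy}).
\end{itemize}
The first result generalizes the algorithm of~\cite{BST4}. The second contains all the cases of~\cite{BST2}, in time linear in $n$, and adds all brooms, disjoint unions, and collections of them.

The first result follows from a combinatorial statement: every graph with $t$ boundary vertices behaves, with respect to small topological minors, like a graph of size $\Oh(t)$. Consider a smallest graph with a given behavior. If a small separation splits its boundary into two large parts, we use induction. Otherwise minimality forces the graph to be unbreakable, and there are two cases. If it has no large clique minor, a flat wall argument bounds its treewidth by $\Oh(\sqrt t)$, and we split it again. If it has a large clique minor, it has almost bounded degree, and we show that every vertex far from the boundary whose neighborhood is repeated often enough can be deleted.

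For the second result we describe the graphs that exclude $\F$ by labelings that are checked on vertices, edges, and triangles, together with acyclicity constraints. The lower bounds come from one reduction and three small gadgets.

\head{Results in other articles and discussion} The strategy of bounding the size of representatives is that of~\cite{BST1,BST4}. Irrelevant vertices for topological minors in walls were found in~\cite{GKMW,FLPSZ,GST}, and our use of nested annuli is in the spirit of the last two. As in~\cite{BST4}, we need a wall whose height does not depend on $t$. The case distinction by small separations, clique minors, and high degrees goes back to~\cite{GKMW,GM}; see also~\cite{SSSTV}. Recursion on the number of terminals gives linear-size sparsifiers for small edge cuts in~\cite{CDL}. Our labelings resemble the logic of Pilipczuk~\cite{Pil}, and they use the edge labels of~\cite{BST2}. Our reduction takes its overall shape from~\cite{BBKM,BST3} and its leaf-block gadgets from~\cite{BST3}.

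One published statement needs a correction. In~\cite{BST3}, an \ETH\ lower bound excluding time $2^{o(\tw\log\tw)}\cdot n^{\Oh(1)}$ is claimed for \TM{\{H\}} whenever $H$ is connected and is neither a star nor a minor of the \banner. By Theorem~\ref{thm:single}, no such bound holds for the brooms $B_s$ with $s\ge4$. We therefore prove all the superexponential lower bounds for topological minors from scratch. It turns out that these brooms are the only exceptions. Our algorithm for brooms does not apply to minors, and for connected patterns in the minor version we rely on~\cite{BST3}.

\head{Organization of the paper} Section~\ref{sec:prelim} contains definitions and the results that we cite. Sections~\ref{sec:flat} and~\ref{sec:clique} treat the two cases above, and Section~\ref{sec:alg} derives the general algorithm. The single-exponential algorithms are in Section~\ref{sec:single} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open problems.

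\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.} Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We fix $h\ge3$ such that every graph in $\F$ has at most $h$ vertices. Hidden constants may depend on $h$. A \emph{separation} of $G$ is a pair $(V_1,V_2)$ with union $V(G)$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its \emph{order} is $|V_1\cap V_2|$. A \emph{linkage} is a graph whose components are paths, possibly single vertices.

\head{Topological minors} A \emph{model} of $H$ in $G$ is a subgraph $M$ of $G$ that is a subdivision of $H$. Its \emph{branch vertices} are those that represent $V(H)$. Every cycle of $M$ contains at least three of them. A graph with no model of $H$ is \emph{$H$-free}, and $\ex(H)$ is the class of such graphs. We define $\ex(\F)$ likewise. A $K_h$-free graph has $\Oh(n)$ edges~\cite{Mad}. For subcubic $H$, containment as a minor and as a topological minor coincide.

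If $L\subseteq M$ is a linkage, $M\setminus L$ is obtained from $M$ by removing the edges and the internal vertices of $L$.

\begin{observation}\label{obs:reroute}
Let $M$ be a model and $L\subseteq M$ a linkage with no branch vertex. Let $L'$ be a linkage that joins the same pairs of ends and has no internal vertex in $M\setminus L$. Then $(M\setminus L)\cup L'$ is a model with the same branch vertices.
\end{observation}

Indeed, an edge of $L'$ lying in $M\setminus L$ would close, with a path of $L$, a cycle of $M$ with no branch vertex.

\head{Tree decompositions} We use nice tree decompositions with leaf, introduce, forget, and join nodes, and with an empty root bag, as in~\cite{BST2}. The bag of a node $\nu$ is $X_\nu$, and $G_\nu$ is the subgraph induced by the bags at and below $\nu$. A decomposition of width $w=\Oh(\tw)$ with $\Oh(wn)$ nodes can be found in time $2^{\Oh(\tw)}\cdot n$~\cite{BDD}.

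\head{Boundaried graphs} A \emph{boundaried graph} is a pair $(G,T)$ with $T\subseteq V(G)$. A \emph{context} for it is a graph $K$ with $V(K)\cap V(G)=T$. We call $(G,T)$ and $(G',T)$ \emph{equivalent} if, for every common context $K$, the graphs $G\cup K$ and $G'\cup K$ have the same topological minors on at most $h$ vertices. Vertices outside $T$ may be renamed freely. Equivalence is clearly preserved by taking the union with a context, whose vertices may be added to the boundary, and by shrinking the boundary.

A boundaried graph is a \emph{representative} if it has the fewest vertices in its class. A vertex $v\notin T$ is \emph{irrelevant} if $(G-v,T)$ is equivalent to $(G,T)$. A representative has no irrelevant vertex.

A \emph{trace} is a graph consisting of $T$ and at most $h$ other vertices, up to isomorphisms that fix $T$. An \emph{occurrence} of a trace in $(G,T)$ is a model of it in $G$ in which every vertex of $T$ represents itself.

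\begin{lemma}\label{lem:trace}
Let $M$ be a model in $G\cup K$ of a graph $H$ with at most $h$ vertices. Let $M_1$ consist of $T$ and the vertices and edges of $M$ in $G$. Let $M_2$ consist of the vertices of $M$ in $K$ and the remaining edges of $M$. Then $M_1$ is an occurrence of a trace $\tau$ with the following property. For every occurrence $M_1'$ of $\tau$ that meets $K$ only in $T$, the graph $M_1'\cup M_2$ is, up to isolated vertices, a model of $H$. Its branch vertices are those of $M$ in $K$ and those of $M'_1$ outside $T$.
\end{lemma}
\begin{proof}
Obtain $\tau$ by dissolving the vertices of $M_1$ that are neither in $T$ nor branch vertices of $M$. Since every cycle of $M$ has three branch vertices, this creates no loops or parallel edges, and no edge of $M_2$ joins two vertices adjacent in $\tau$. So passing from $M_1$ to $M_1'$ only changes the paths that represent the edges of $\tau$.
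\end{proof}

Hence boundaried graphs in which the same traces occur are equivalent, and there are finitely many classes for each size of $T$. Let $s(t)$ be the largest number of vertices of a representative with $|T|\le t$.

\begin{lemma}\label{lem:split}
Let $(G,T)$ be a representative, let $(V_1,V_2)$ be a separation of $G$ of order $d$, and put $T_i=(T\cap V_i)\cup(V_1\cap V_2)$. Then each $(G[V_i],T_i)$ is a representative, and $|T_1|+|T_2|\le|T|+2d$.
\end{lemma}
\begin{proof}
Replacing $(G[V_i],T_i)$ by a smaller equivalent graph would give a smaller graph equivalent to $(G,T)$. The inequality holds because $T_1\cap T_2=V_1\cap V_2$.
\end{proof}

\head{Tools from graph minors} Disjoint cycles of a plane graph are \emph{concentric} if the disks they bound are nested.

\begin{proposition}[Robertson and Seymour~{\cite[Section 5]{RS13}}]\label{prop:clique}
Let $Z\subseteq V(G)$, and consider the branch sets of a $K_p$-minor of $G$ with $p\ge2|Z|$. Suppose that no separation $(V_1,V_2)$ of order less than $|Z|$ has $Z\subseteq V_1$ and a branch set disjoint from $V_1$. Then, for every partition of $Z$, there are disjoint connected subgraphs of $G$ whose intersections with $Z$ are the parts of the partition.
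\end{proposition}

\begin{proposition}[Robertson and Seymour~{\cite[(3.1)]{RS22}}]\label{prop:disk}
For every $\kappa$ there is $\ell$ with the following property. Let $\Gamma$ be a plane subgraph of a graph $G$, and let $v\in V(\Gamma)$ be surrounded by $\ell$ concentric cycles of $\Gamma$. Suppose that no vertex of $\Gamma$ strictly inside the outermost cycle is incident with an edge of $G$ outside $\Gamma$. Then, for every linkage in $G$ with at most $\kappa$ paths and no end in $\Gamma$, there is a linkage in $G-v$ that joins the same pairs.
\end{proposition}

We use standard walls. An $r$-wall has $r$ disjoint horizontal paths and $r$ disjoint vertical paths, and each horizontal path meets each vertical path.

In a \emph{rendition} of a graph $F$ in a closed disk $\Delta$, some vertices of $F$, the \emph{nodes}, are distinct points of $\Delta$. There are finitely many closed disks in $\Delta$, the \emph{cells}, which meet each other only in nodes. Each cell contains at most three nodes, all on its boundary. The graph $F$ is the union of edge-disjoint subgraphs $F_c$, one for each cell $c$. The nodes of $F_c$ are those in $c$. Its other vertices, the \emph{inner vertices} of $c$, belong to no other $F_{c'}$.

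\begin{proposition}[Flat Wall Theorem~\cite{RS13,KTW}, in the form given in~\cite{SST}]\label{prop:flat}
For every $p$ there is $a$ such that, for every odd $r\ge3$, every $K_p$-minor-free graph $G$ with $\tw(G)>ar$ has a set $A$ of at most $a$ vertices and a separation $(X,Y)$ of $G-A$ with the following properties. The graph $F=G[Y]$ has a rendition in a disk $\Delta$ in which $X\cap Y$ is the set of nodes on the boundary of $\Delta$. Moreover, $F$ contains an $r$-wall each of whose horizontal paths meets $X\cap Y$.
\end{proposition}

The last property holds because the pegs of a flat wall belong to $X\cap Y$.

\section{Representatives without a large clique minor}\label{sec:flat}

In this section $(G,T)$ is $K_p$-minor-free and $t=|T|\ge1$. Constants depend only on $h$ and $p$. By a model we mean a model, in $G\cup K$, of a graph with at most $h$ vertices, where $K$ is an arbitrary context. Until Lemma~\ref{lem:minorfree} we assume that $\tw(G)>ar$, and we fix the objects given by Proposition~\ref{prop:flat}.

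We first extract a plane subgraph of $F$. For each cell $c$, let $F'_c$ consist of the nodes of $c$, the edges of $F_c$ between them, and the following subgraph.
\begin{itemize}
\item If some component of $F_c$ minus its nodes is adjacent to three nodes, we add a subdivided claw through this component whose leaves are the three nodes.
\item Otherwise, for each pair of nodes that are adjacent to a common component, we add one path between them through such a component.
\end{itemize}
Draw $F_c$ in $c$, with only its nodes on the boundary of $c$, so that no two edges of $F'_c$ cross. Other edges may cross. The union $\Gamma$ of all nodes and all graphs $F'_c$ is a plane subgraph of $F$.

\begin{lemma}\label{lem:gamma}
$\tw(\Gamma)\ge r/6-1$.
\end{lemma}
\begin{proof}
Choose a node on each horizontal path of the wall. There is a set $S$ of at most $\tw(\Gamma)+1$ vertices such that no component of $\Gamma-S$ contains more than $r/2$ chosen nodes. Obtain $S'$ from $S$ by replacing every inner vertex by the nodes of its cell. Two nodes connected in $F-S'$ are connected in $\Gamma-S$, because each segment of a path between consecutive nodes can be rerouted in the corresponding $F'_c$. If $|S'|<r/2$, then one vertical path and more than $r/2$ horizontal paths avoid $S'$, which contradicts the choice of $S$. So $3|S|\ge|S'|\ge r/2$.
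\end{proof}

A wall in $\Gamma$ is \emph{framed} if it lies in the closed disk bounded by its perimeter. There is an absolute constant $\gamma$ with the following property.
\begin{quote}
(P) Every subgraph of $\Gamma$ of treewidth at least $\gamma w\sqrt N$ contains $N$ framed $w$-walls whose disks are pairwise disjoint and lie in the interior of $\Delta$.
\end{quote}
Indeed, a planar graph contains a wall of height linear in its treewidth~\cite{RST}. On the sphere, disjoint subwalls away from its perimeter bound disjoint disks, and at most one of these contains the point at infinity. Removing one layer from each of the others puts its disk in the interior of $\Delta$.

A \emph{region} is a closed disk or annulus in the interior of $\Delta$ that is bounded by cycles of $\Gamma$. A vertex \emph{touches} a region $R$ if it is a node in $R$ or an inner vertex of a cell that meets $R$. In particular, every vertex drawn in $R$ touches $R$.

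\emph{A vertex touches at most three of any pairwise disjoint regions.} To see this, note that a cell that meets several of the regions meets a boundary cycle of each of them, and that a cycle of $\Gamma$ that meets a cell contains one of its nodes.

The \emph{terminals} of a model are its branch vertices, its vertices in $A$, and the neighbors of all these in the model. There are at most $\kappa=h^2+3a$ of them. Let $\ell$ be given by Proposition~\ref{prop:disk} for this $\kappa$. A model is \emph{quiet in $R$} if no terminal touches $R$. If no vertex of $T$ touches $R$, let $G^R$ be obtained from $G$ by deleting, for every cell $c$ that meets $R$, the vertices and edges of $F_c$ outside $F'_c$.

\begin{lemma}\label{lem:quiet}
Let $R$ be a region touched by no vertex of $T$, and let $M$ be a model quiet in $R$.
\begin{enumerate}
\item[(a)] The graph $G^R\cup K$ contains a model of the same graph with the same terminals.
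\item[(b)] Suppose that $M\subseteq G'\cup K$ for some $G'\subseteq G^R$. Let $v\in V(\Gamma\cap G')$ be surrounded by $\ell$ concentric cycles of $\Gamma\cap G'$ whose disks lie in $R$. Then $(G'-v)\cup K$ contains a model of the same graph with the same terminals.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c$ be a cell that meets $R$. No inner vertex of $c$ is a terminal. So $M$ visits the inner vertices of $c$ along paths of $F_c$ that join two nodes and contain no branch vertex. These paths form no cycle, so there are at most two of them, and if there are two, they share exactly one end. If there are two and $F'_c$ has a claw, replace their concatenation by a path in the claw. The common end, which may thereby be dropped, is not a terminal. In all other cases, replace each path by the path through inner vertices of $F'_c$ with the same ends. Do this for every such cell.

(b) Delete $A$ and the branch vertices of $M$ from $G'\cup K$. What remains of $M$ is a linkage with at most $\kappa$ paths, whose ends are the terminals that were not deleted. Let $\Gamma'$ be the part of $\Gamma\cap G'$ drawn in the outermost of the $\ell$ disks. It contains no terminal. A vertex of $\Gamma'$ in the interior of this disk is in neither $T$ nor $X$, and all cells that contain it meet $R$. So all its remaining edges belong to $\Gamma'$. Apply Proposition~\ref{prop:disk} and Observation~\ref{obs:reroute}.
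\end{proof}

The next lemma reduces an annulus of bounded thickness, however long it is, to a separator of bounded size. The \emph{hole} of an annulus is the open disk bounded by its inner cycle.

\begin{lemma}\label{lem:thin}
There is a constant $m$ with the following property. Let $C_1,\dots,C_m$ be concentric cycles of $\Gamma$, listed from the outside in, such that the disk of $C_1$ is a region touched by no vertex of $T$. Let $R$ be the annulus between $C_1$ and $C_m$. Then there are a subgraph $G_R\subseteq G$ containing $T\cup A$ and disjoint sets $S_R,I_R\subseteq V(G_R)\setminus(T\cup A)$ such that:
\begin{enumerate}
\item[(a)] for every model quiet in $R$, the graph $G_R\cup K$ contains a model of the same graph with the same terminals;
\item[(b)] $|S_R|<m$, $N_{G_R}(I_R)\subseteq S_R\cup A$, and $I_R$ contains every vertex of $G_R$ drawn in the hole of $R$.
\end{enumerate}
\end{lemma}
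\begin{proof}
Choose $w_0$ such that every framed $w_0$-wall has a vertex of degree three surrounded by $\ell$ concentric cycles of the wall. Put $m=\lceil2\gamma w_0\rceil+1$.

Start with $G^R$. As long as the remaining part of $\Gamma$ has a framed $w_0$-wall whose disk lies in $R$, take such a vertex $v$ of the wall and delete an edge of the wall at $v$ that lies on none of $C_1,\dots,C_m$. Let $G_R$ be the final graph. Lemma~\ref{lem:quiet} gives (a).

Let $\Gamma_R$ be the part of $\Gamma\cap G_R$ drawn in $R$. Of two disjoint disks bounded by cycles of $\Gamma_R$, at most one contains the hole, and a disk that does not contain it lies in $R$. So (P) gives $\tw(\Gamma_R)<m-1$. If $\Gamma_R$ had $m$ disjoint paths $P_j$ from $C_1$ to $C_m$, then the sets $V(C_i\cup P_j)$ would form a bramble of order $m$, which is impossible. By Menger's theorem, a set $S_R\subseteq V(\Gamma_R)$ of fewer than $m$ vertices meets all paths of $\Gamma_R$ from $C_1$ to $C_m$.

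Let $I_R$ be the union of the components of $G_R-A-S_R$ that contain a vertex drawn in the hole. It remains to show that $I_R\cap T=\emptyset$. Otherwise, follow a path of $G_R-A-S_R$ from the hole until it first meets $T\cup X$. This part of the path lies in $F$ and ends outside the disk of $C_1$, so its drawing contains a curve in $R$ from $C_m$ to $C_1$. Everything of $G_R-A$ that is drawn in $R$ belongs to the plane graph $\Gamma$. Hence this curve is a path of $\Gamma_R$ that avoids $S_R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:irrelevant}
There is a constant $w$ such that, if $\Gamma$ has a framed $w$-wall whose disk is a region touched by no vertex of $T$, then $(G,T)$ has an irrelevant vertex.
\end{lemma}
\begin{proof}
Use the outer layers of the wall to form disjoint nested annuli $R_1,\dots,R_{3\kappa+1}$, each made of $m$ concentric cycles. Let $G_j,S_j,I_j$ be given by Lemma~\ref{lem:thin} for $R_j$. For each $j$ and each trace that occurs in
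\[
\mathbf G_j=\bigl(G_j[I_j\cup S_j\cup A],\ S_j\cup A\bigr),
\]
fix one occurrence. \emph{Mark} its branch vertices, which include $S_j\cup A$, and their neighbors in the occurrence. The marked set does not depend on any context, and its size is at most a constant $z$ that does not depend on $w$.

For $w$ large enough, the innermost hole contains $3z+1$ disjoint disks, each bounded by the outermost of $\ell$ concentric cycles around a vertex of $\Gamma$. One of these disks, say $D$, is touched by no marked vertex. Let $v$ be the vertex that its cycles surround. We show that $v$ is irrelevant.

Let $M$ be a model. It is quiet in some $R_j$, so by Lemma~\ref{lem:thin} we may assume that $M\subseteq G_j\cup K$. The graph $(G_j-I_j)\cup K$ is a context for $\mathbf G_j$. Using Lemma~\ref{lem:trace}, replace the part of $M$ in $\mathbf G_j$ by the fixed occurrence of the same trace. Call the resulting model $M'$.

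We claim that $M'$ is quiet in $D$. Its terminals in $I_j\cup S_j\cup A$ are marked, so they do not touch $D$. Any other terminal $u$ of $M'$ is a terminal of $M$, so it does not touch $R_j$. If $u$ touched $D$, then $u$ would be a node in $D$, or an inner vertex of a cell that meets $D$ but not $R_j$. In both cases $u$ would be drawn in the hole of $R_j$ and so belong to $I_j$. This proves the claim.

Applying both parts of Lemma~\ref{lem:quiet} to $D$ and $M'$ gives a model that avoids $v$.
\end{proof}

\begin{lemma}\label{lem:minorfree}
A $K_p$-minor-free representative $(G,T)$ with $t=|T|\ge1$ has $\Oh(t)$ vertices.
\end{lemma}
\begin{proof}
Let $r=\Oh(\sqrt t)$ be odd with $r/6-1\ge\gamma w\sqrt{3t+1}$. If $\tw(G)>ar$, then Lemma~\ref{lem:gamma} and (P) give $3t+1$ framed $w$-walls whose disks are disjoint regions. One of them is touched by no vertex of $T$, and Lemma~\ref{lem:irrelevant} gives an irrelevant vertex. Hence $\tw(G)=\Oh(\sqrt t)$. So, for some constant integer $\lambda\ge1$, the graph $G$ has a separation $(V_1,V_2)$ of order at most $\lambda\sqrt t$ such that each of $V_1\setminus V_2$ and $V_2\setminus V_1$ contains at most $2t/3$ vertices of $T$.

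Put $b=14\lambda$ and $t_0=12b^2$. It suffices to prove that $|V(G)|\le s(t_0)(t-b\sqrt t)$ whenever $t\ge t_0/3$. For $t\le t_0$ this holds because $t-b\sqrt t\ge1$. For $t>t_0$, the two representatives given by Lemma~\ref{lem:split} are $K_p$-minor-free, and their boundary sizes satisfy $t/3\le t_i\le2t/3+\lambda\sqrt t<t$. By induction,
\[
|V(G)|\le s(t_0)\bigl(t+2\lambda\sqrt t-2b\sqrt{t/3}\bigr)\le s(t_0)(t-b\sqrt t).\qedhere
\]
\end{proof}

\section{Unbreakable representatives with a large clique minor}\label{sec:clique}

Put $\eta=h^2$, let $Q\ge\eta$, and put $p=Q+2\eta+1$. Constants in this section depend only on $h$ and $Q$. We assume that $(G,T)$ satisfies the following.
\begin{itemize}
\item $G$ is $K_h$-free.
\item $G$ is \emph{unbreakable}: every separation of order at most $\eta$ has a side with at most $Q$ vertices.
\item $G$ has a $K_p$-minor, whose branch sets we fix.
\end{itemize}
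We will use the following consequence.
\begin{quote}
($*$) If a separation $(V_1,V_2)$ of $G$ has order at most $\eta$ and some branch set is disjoint from $V_1$, then $|V_1|\le Q$.
\end{quote}
Indeed, all branch sets that avoid $V_1\cap V_2$ then lie in $V_2$, and there are more than $Q$ of them.

\begin{lemma}\label{lem:degree}
The set $U$ of vertices of degree greater than $Q$ in $G$ has fewer than $h$ elements.
\end{lemma}
\begin{proof}
Suppose that $U'\subseteq U$ has $h$ elements. Replace each $u\in U'$ by $h-1$ copies, each adjacent to $N(u)\setminus U'$, and let $Z$ be the set of copies. At least $2|Z|$ branch sets avoid $U'$. If Proposition~\ref{prop:clique} applies to them, then pairing up the copies suitably gives a model of $K_h$ in $G$, a contradiction.

So the new graph has a separation $(V_1,V_2)$ of order less than $|Z|=h(h-1)$ with $Z\subseteq V_1$ and one of these branch sets disjoint from $V_1$. A copy of some $u\in U'$ lies in $V_1\setminus V_2$. Remove $Z$ from both sides and add $U'$ to both. We obtain a separation of $G$ of order less than $\eta$ whose first side contains $N[u]$. This contradicts ($*$).
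\end{proof}

From now on, all distances and balls $B_r(v)$ are taken in $G-U$, which has maximum degree at most $Q$. Other vertices are at infinite distance. For a model $M$ of a graph with at most $h$ vertices, let $X(M)$ consist of the branch vertices and their neighbors in $M$. Then $|X(M)|\le\eta$.

Fix a context $K$. Let $\widehat G$ be either $G\cup K$ or $(G-v)\cup K$ for some $v\in V(G)\setminus T$, and let $X\subseteq V(\widehat G)$ have at most $\eta$ elements. A \emph{pocket} for $X$ in $\widehat G$ is a pair $(P,S)$ of disjoint vertex sets such that
\[
X\subseteq P\cup S,\qquad N_{\widehat G}(P)\subseteq S,\qquad |(P\cup S)\cap V(G)|\le Q.
\]
Its \emph{order} is $|S|$. Since $(\emptyset,X)$ is a pocket, the minimum order is at most $\eta$. A vertex of $P\cap V(G)$ has degree at most $Q$ in $G$, so $P\cap U=\emptyset$. A pocket is \emph{optimal} if it has minimum order and, subject to this, $|P|$ is minimum.

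\begin{lemma}\label{lem:pocket}
Let $(P,S)$ be a pocket for $X$ of minimum order.
\begin{enumerate}
\item[(a)] Any disjoint pairs of vertices of $S$ can be joined by a linkage in $\widehat G$ with no internal vertex in $P\cup S$.
\item[(b)] If $(P,S)$ is optimal, every vertex of $P\cup S$ in $G-U$ is at distance less than $Q$ from $X\cup T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At least $p-Q-1=2\eta$ branch sets lie in $\widehat G-(P\cup S)$. It suffices to check that Proposition~\ref{prop:clique} applies to them and to $Z=S$ in $\widehat G-P$; the unpaired vertices of $S$ are then taken as singleton parts.

Suppose that a separation $(V_1,V_2)$ of $\widehat G-P$ violates the hypothesis. Then $(V_1\cup P,V_2)$ is a separation of $\widehat G$. Restrict it to $V(G)$, and add $v$ to both sides if $v$ was deleted. The result is a separation of $G$ of order at most $\eta$, so ($*$) gives $|(V_1\cup P)\cap V(G)|\le Q$. Thus $((V_1\cup P)\setminus V_2,\,V_1\cap V_2)$ is a pocket of smaller order, a contradiction.

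(b) By optimality, every component of $\widehat G[P]$ meets $X$, and every vertex of $S\setminus X$ has a neighbor in $P$. So every $u\in P\cup S$ has a path to $X$ whose vertices other than $u$ lie in $P$. If $u$ is in $G-U$, then the part of this path up to its first vertex in $X\cup T$ is a path of $G-U$ with at most $Q$ vertices.
\end{proof}

Let $M$ be a model, and let $(P,S)$ be a pocket for $X(M)$ in $G\cup K$. The edges of $M$ with an end outside $P\cup S$ are not incident with branch vertices. They therefore form a linkage $L$, which we call the \emph{outer linkage}. Its ends lie in $S$, and all vertices of $M\setminus L$ lie in $P\cup S$.

\begin{lemma}\label{lem:far}
Let $M$ be a model in $G\cup K$, and let $v\in V(G)\setminus U$ be at distance greater than $Q$ from $X(M)\cup T$. Then $(G-v)\cup K$ contains a model of the same graph.
\end{lemma}
\begin{proof}
Take an optimal pocket $(P,S)$ for $X(M)$ in $(G-v)\cup K$. By Lemma~\ref{lem:pocket}(b), $v$ has no neighbor in $P$. So $(P,S)$ is also a pocket in $G\cup K$. Replace the outer linkage of $M$ by the linkage in $(G-v)\cup K$ given by Lemma~\ref{lem:pocket}(a), and apply Observation~\ref{obs:reroute}.
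\end{proof}

It remains to move branch vertices away from $v$. Put $\rho=(\eta+1)(2Q+1)$. Two vertices $v,v'$ of $G-U$ are \emph{similar} if there is an isomorphism $\varphi$ from $G[B_\rho(v)\cup U]$ to $G[B_\rho(v')\cup U]$ that maps $v$ to $v'$ and fixes every vertex of $U$.

\begin{lemma}\label{lem:swap}
Let $v,v'$ be similar vertices such that $B_\rho(v)$, $B_\rho(v')$, and $T$ are pairwise disjoint. Let $M$ be a model in $G\cup K$ with $X(M)\cap B_\rho(v')=\emptyset$. Then $(G-v)\cup K$ contains a model of the same graph.
\end{lemma}
\begin{proof}
Put $X=X(M)$. Since $|X|\le\eta$, some interval $[r-Q,r+Q]\subseteq[1,\rho]$ contains no distance from $v$ to a vertex of $X$. Let $\psi$ be the involution of $V(G\cup K)$ that equals $\varphi$ on $B_r(v)$, equals $\varphi^{-1}$ on $B_r(v')$, and fixes all other vertices. Note that $\varphi$ preserves distances from the center of the ball. Put $X'=\psi(X)$, and let $\Sigma$ be the set of vertices at distance $r$ or $r+1$ from $v$ or from $v'$.

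In $G\cup K$, every vertex $u\notin\Sigma\cup U$ satisfies $N(\psi(u))=\psi(N(u))$. Also, $\psi$ fixes $U$ pointwise and maps $V(G)$ to itself. Therefore, if $(P,S)$ is a pocket for $X$ in $G\cup K$ that is disjoint from $\Sigma$, then $(\psi(P),\psi(S))$ is a pocket for $X'$, and $\psi$ maps every edge within $P\cup S$ to an edge. The same holds with $X$ and $X'$ exchanged.

All vertices of $X\cup X'\cup T$ are at distance at least $Q$ from $\Sigma$. By Lemma~\ref{lem:pocket}(b), optimal pockets for $X$ and for $X'$ are disjoint from $\Sigma$. Consequently, the minimum orders of pockets for $X$ and for $X'$ are equal.

Let $(P,S)$ be an optimal pocket for $X$, and let $L$ be the outer linkage of $M$. Then $\psi(M\setminus L)$ is a subgraph of $G\cup K$, and $(\psi(P),\psi(S))$ is a pocket of minimum order for $X'$. By Lemma~\ref{lem:pocket}(a) and Observation~\ref{obs:reroute}, we can complete $\psi(M\setminus L)$ to a model $M'$ with $X(M')=X'$. The set $X'\cup T$ is disjoint from $B_r(v)$, and $r>Q$. So Lemma~\ref{lem:far} applies to $M'$.
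\end{proof}

\begin{lemma}\label{lem:unbreakable}
If $(G,T)$ is a representative that satisfies the assumptions of this section, then $|V(G)|=\Oh(|T|+1)$.
\end{lemma}
\begin{proof}
A ball of radius $\rho$ has at most $b=(Q+1)^\rho$ vertices, and $|U|<h$. So the number $N$ of similarity classes is bounded by a constant. At most $h+b|T|$ vertices lie in $U$ or within distance $\rho$ of $T$.

Suppose that $G$ has more than $(\eta+1)b^2N$ other vertices. Among them we can greedily choose $\eta+2$ similar vertices $v,v_1,\dots,v_{\eta+1}$ at pairwise distance greater than $2\rho$. For every context and every model $M$, some $B_\rho(v_i)$ is disjoint from $X(M)$. By Lemma~\ref{lem:swap}, the vertex $v$ is irrelevant, a contradiction.
\end{proof}

\section{An optimal algorithm for \TM{\F}}\label{sec:alg}

We first combine the two previous sections.

\begin{theorem}\label{thm:linear}
For every $h$ there is a constant $C$ such that every boundaried graph $(G,T)$ is equivalent to one with at most $C(|T|+1)$ vertices and edges.
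\end{theorem}
\begin{proof}
Put $t=|T|$. If $G$ has a model of $K_h$, then $(G,T)$ is equivalent to the disjoint union of $K_h$ and the edgeless graph on $T$. Otherwise its representatives are $K_h$-free, so their number of edges is linear in their number of vertices. It therefore suffices to prove, for some constant $C'$, that every $K_h$-free representative with $t>2\eta$ has at most $C'(t-2\eta)$ vertices. We use induction on $t$. Put $Q=\max\{s(2\eta),\eta\}$ and $p=Q+2\eta+1$.

Suppose that some separation of order at most $\eta$ yields, in Lemma~\ref{lem:split}, boundaries of sizes $t_1,t_2>2\eta$. As $t_1+t_2\le t+2\eta$, both are smaller than $t$. Thus $|V(G)|\le C'(t_1+t_2-4\eta)\le C'(t-2\eta)$.

Otherwise, every separation of order at most $\eta$ has a side that is a representative with at most $2\eta$ boundary vertices, and this side has at most $Q$ vertices. So $G$ is unbreakable. Apply Lemma~\ref{lem:minorfree} if $G$ is $K_p$-minor-free, and Lemma~\ref{lem:unbreakable} if it is not. In both cases $|V(G)|=\Oh(t)$, with a constant that does not depend on $C'$. Since $t\le(2\eta+1)(t-2\eta)$, a large enough $C'$ completes the induction.
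\end{proof}

\begin{theorem}\label{thm:general}
For every finite collection $\F$, \TM{\F} can be solved in time $2^{\Oh(\tw\log\tw)}\cdot n$.
\end{theorem}
\begin{proof}
For a boundary $T$ of size $t$, let $\mathcal L_T$ list the boundaried graphs with at most $C(t+1)$ vertices and edges. This list has $2^{\Oh(t\log t)}$ members. The \emph{signature} of $(G',T)$ is the set of pairs $(K,H)$ such that $K\in\mathcal L_T$, $|V(H)|\le h$, and $G'\cup K$ has a model of $H$. By Theorem~\ref{thm:linear}, every context is equivalent to a member of $\mathcal L_T$. So two boundaried graphs are equivalent if and only if they have the same signature.

If $G'$ has $\Oh(t)$ vertices and edges, each pair $(K,H)$ can be tested in time $2^{\Oh(t)}$ by trying all subgraphs and all choices of branch vertices. Hence, in time $2^{\Oh(t\log t)}$, we can find the first member of $\mathcal L_T$ that is equivalent to $(G',T)$. We use this member to encode the class.

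Take a nice tree decomposition of width $w=\Oh(\tw)$. For each node $\nu$, each $T\subseteq X_\nu$, and each class with boundary $T$, we store the minimum of $|S\setminus X_\nu|$ over all $S\subseteq V(G_\nu)$ such that $X_\nu\setminus S=T$ and $(G_\nu-S,T)$ is in that class. The tables are computed as follows.
\begin{description}
\item[Leaf.] The only entry is the empty graph, with cost zero.
\item[Introduce vertex.] If the new vertex is deleted, the entry is copied. Otherwise we add the vertex to the boundary of the encoding graph, together with its edges to $T$.
\item[Forget vertex.] If the vertex was deleted, the cost increases by one. Otherwise we remove it from the boundary.
\item[Join.] For two entries with the same $T$, we take the union of the encoding graphs and add the costs.
\end{description}
These operations respect equivalence and involve graphs of size $\Oh(w^2)$, with $\Oh(w)$ vertices and $\Oh(w)$ edges. After each operation we compute the encoding of the resulting class and keep the smallest cost for it. Each node thus takes time $2^{\Oh(w\log w)}$. The answer is the smallest cost at the root of a class whose encoding graph is in $\ex(\F)$.
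\end{proof}

\section{Single-exponential algorithms for tame components}\label{sec:single}

We give one dynamic programming algorithm, and then the structural descriptions to which it applies.

A \emph{labeling} of a graph $J$ assigns an element of a finite set $\Lambda$ to every vertex and to every ordered pair of adjacent vertices. The \emph{type} of a sequence of at most three pairwise adjacent vertices lists the labels of its vertices and pairs. A \emph{scheme} consists of $\Lambda$, a finite commutative monoid, a map $\mu$ from types to the monoid, and conditions of the following two kinds.
\begin{enumerate}
\item[(C1)] For every sequence $x$ of at most two pairwise adjacent vertices, the pair
\[
\Bigl(\mathrm{type}(x),\ \sum\nolimits_v\mu(\mathrm{type}(x,v))\Bigr)
\]
lies in a prescribed set. Here $v$ ranges over the common neighbors of $x$, and over all vertices if $x$ is empty.
\item[(C2)] For each of finitely many prescribed sets of types, the edges with a type in that set form a forest.
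\end{enumerate}
A class is \emph{certifiable} if, for some scheme, it consists of the graphs that have a labeling satisfying these conditions.

\begin{lemma}\label{lem:dp}
If $\ex(\F)$ is certifiable, then \TM{\F} can be solved in time $2^{\Oh(\tw)}\cdot n$.
\end{lemma}
\begin{proof}
A partial solution at a node $\nu$ is a set $S\subseteq V(G_\nu)$ with a labeling of $J=G_\nu-S$. We require (C1) for the sequences that contain a vertex outside $X_\nu$, and (C2) for the edges with an end outside $X_\nu$. The cost is $|S\setminus X_\nu|$. The \emph{state} consists of $S\cap X_\nu$, the labeling of $G[X_\nu\setminus S]$, and, for each sequence $x$ in this graph, the part of the sum in (C1) contributed by the vertices outside $X_\nu$. If $S$ extends to a solution, then $G[X_\nu\setminus S]$ is $K_h$-free and has $\Oh(w)$ edges. We discard the states that exceed this bound, which leaves $2^{\Oh(w)}$ states.

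At an introduce node we try all choices for the new vertex and for the labels at it; the new sums are zero. At a join node the labelings of the bag must agree, and the sums are added. Consider a node that forgets a vertex $v\notin S$. All neighbors of $v$ have been introduced, so we can complete and test the sums of the sequences that contain $v$. We then add the contribution of $v$ to the other sums and insert its edges to the bag into their forests. The empty sequence is tested at the root.

The forests are handled as in the rank-based approach~\cite{BCKN,FLPS}. If (C2) has $q$ forests, regard them as one forest on $V(G)\times[q]$. A partial solution partitions $Y=X_\nu\times[q]$ by connectivity. We store this partition, update it at each node, and reject whenever a cycle is closed. Choose a forest on $Y$ whose components are the parts, and let $\omega=\bigwedge_{uv}(e_u+e_v)$, over its edges $uv$, in the exterior algebra of $\mathbb F_2^{Y}$. An acyclic extension to the rest of $G$ defines a vector $\omega'$ in the same way, and the union is acyclic if and only if $\omega\wedge\omega'\neq0$.

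For each state, scan the partitions by increasing cost, and keep those whose vectors are linearly independent of the vectors already kept. By linearity, an extension that is compatible with a discarded partition is compatible with a kept partition of no greater cost. At most $2^{|Y|}=2^{\Oh(w)}$ partitions are kept, so each node takes time $2^{\Oh(w)}$.
\end{proof}

We use the following features of schemes without further comment. By (C1), a vertex can count its neighbors of each type, an edge can count its common neighbors of each type, and the graph can count its vertices of each label, up to any fixed threshold. Certifiable classes are closed under finite intersections, by taking products of schemes. They are closed under finite unions, by letting all vertices carry the index of one scheme. A scheme can be applied to the subgraph induced by the vertices with given labels. Finally, labels can name the vertices of a set $Z$ of bounded size, each name being used once, and can record the \emph{color} $N(v)\cap Z$ of each vertex $v$. In particular, $J[Z]$ can be prescribed.

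\begin{lemma}\label{lem:dominated}
Fix finitely many vertex-colored graphs, each with a vertex adjacent to all others, called its center. The property that every component is isomorphic to one of them is certifiable.
\end{lemma}
\begin{proof}
Label each vertex with one of the graphs $D$ and a position in $D$ of the right color. Require that it have exactly one neighbor in each position of $D$ adjacent to its own, and no other neighbors. Require also that every edge between two non-centers have a common neighbor that is a center. Then every non-center is adjacent to exactly one center, and adjacent non-centers have the same one. So each component consists of a center and its neighbors, and is isomorphic to $D$.
\end{proof}

A graph has a star or a broom as a topological minor if and only if it has it as a subgraph.

\begin{lemma}\label{lem:broom}
A connected graph is $B_s$-free if and only if it has maximum degree less than $s$, or is a star, or has $s+1$ vertices, one of which is adjacent to all the others. Consequently, $\ex(H)$ is certifiable if $H$ is a broom or a star.
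\end{lemma}
\begin{proof}
The listed graphs are $B_s$-free, since $B_s$ has a vertex of degree $s$, contains $P_4$, and has $s+2$ vertices. Conversely, let $v$ have degree at least $s$ in a connected $B_s$-free graph. A vertex at distance two from $v$ would give a $B_s$, so $v$ is adjacent to all other vertices. If $v$ has degree greater than $s$, then an edge between two of its neighbors would give a $B_s$, so the graph is a star.

To certify this, label each vertex with the kind of its component. Degree bounds are checked directly. In a star component, we label centers and leaves, and check that each edge joins a center to a leaf and that leaves have degree one. The third kind is covered by Lemma~\ref{lem:dominated}. Finally, excluding a star is a degree bound.
\end{proof}

\begin{lemma}\label{lem:forest}
If the components $H_1,\dots,H_r$ of $H$ are stars and brooms, then $\ex(H)$ is certifiable.
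\end{lemma}
\begin{proof}
We claim that $J$ is $H$-free if and only if it has a set $Z$, of size bounded in terms of $h$, such that:
\begin{enumerate}
\item[(i)] $J[Z]$ is $H$-free;
\item[(ii)] for all $i$ and all $Y\subseteq Z$ with $|Y|\le h$, if $J[Z]-Y$ is $H_i$-free, then so is $J-Y$.
\end{enumerate}
For each choice of $J[Z]$, condition (ii) is a finite conjunction of conditions from Lemma~\ref{lem:broom}. So the claim implies the lemma.

Suppose that (ii) holds and that $J$ contains $H$ as a subgraph. We can move the components into $Z$ one at a time, taking for $Y$ the vertices of $Z$ used by the other components. This contradicts (i).

Conversely, let $J$ be $H$-free. For each $i$, run the following branching procedure from $Y'=\emptyset$. If $J-Y'$ contains $H_i$, choose a copy and, if $|Y'|<h$, recurse on $Y'\cup\{u\}$ for each vertex $u$ of this copy. Let $Z$ be the union of all chosen copies. If $|Y|\le h$ and $J-Y$ contains $H_i$, then following the branches that stay inside $Y$ leads to a chosen copy that avoids $Y$. So (ii) holds, and (i) is clear.
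\end{proof}

We turn to components that contain a cycle.

\begin{lemma}\label{lem:cactus}
Fix an equivalence class of boundaried graphs with boundary $Z$. The property that $(J,Z)$ is in this class and $J-Z$ is $C_4$-free is certifiable.
\end{lemma}
\begin{proof}
A graph is $C_4$-free if and only if its blocks have at most three vertices. This holds if and only if it has a rooted spanning forest such that the other edges form a matching, each edge of which joins two vertices with the same parent. Call two such vertices \emph{mates}. We label the edges of $J-Z$ accordingly. We check that each vertex has at most one parent and at most one mate, that the parent edges form a forest, and that two mates have a common neighbor that is the parent of both.

Let $D_v$ consist of $v$ and its descendants. Label $v$ with the class of $(J[D_v\cup Z],Z\cup\{v\})$, and also with the corresponding class for its mate, if it has one. The graph $J[D_v\cup Z]$ is the union of $J[Z\cup\{v\}]$, one piece for each child of $v$ without a mate, and one piece for each pair of mated children. These pieces share only $Z\cup\{v\}$. The class of a piece is determined by the label of one child in it, which we designate. The classes with a given boundary form a finite commutative monoid under union, so $v$ can verify its class by (C1). By induction from the leaves, all labels are then correct. In the same way, the sum for the empty sequence, with contributions from the roots, determines the class of $(J,Z)$.
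\end{proof}

Call a graph \emph{round} if it is a cycle of length at least four, the diamond ($K_4$ minus an edge), or $K_4$. Every connected \banner-free graph is $C_4$-free or round~\cite{BST2}. Indeed, each of its cycles of length at least four is spanning, and a chord of a cycle of length at least five would create a shorter such cycle. A scheme cannot inspect a long cycle as a whole, but the next proof shows that short paths of it carry enough information.

\begin{lemma}\label{lem:tame}
If all components of $H$ are tame, then $\ex(H)$ is certifiable.
\end{lemma}
\begin{proof}
By the Erd\H{o}s--P\'osa property of planar minors~\cite{RS5}, there is $z_0$ such that every graph $J$ has either $2h$ disjoint models of the \banner, or a set $Z_0$ of at most $z_0$ vertices such that $J-Z_0$ is \banner-free. Let $H'$ be the union of the acyclic components of $H$. The other components are topological minors of the \banner. So an $H$-free graph of the first kind is $H'$-free, because a copy of $H'$ meets at most $h$ of the $2h$ models. (If $H'$ is empty, there is no such graph.) The class $\ex(H')\subseteq\ex(H)$ is certifiable by Lemma~\ref{lem:forest}. It remains to find a certifiable class $\mathcal D\subseteq\ex(H)$ that contains all $H$-free graphs of the second kind.

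The \emph{features} of a round component $C$ of $J-Z_0$ are the following graphs with boundary $Z_0$.
\begin{itemize}
\item If $C$ is the diamond or $K_4$, its only feature is $C$ with its edges to $Z_0$.
\item If $C$ is a cycle, its features are: each path of $C$ on at most four vertices, with its edges to $Z_0$; a $4$-cycle with no edge to $Z_0$; and, for each $z\in Z_0$ with a neighbor in $C$, a $4$-cycle joined to $z$ by one edge.
\end{itemize}
The number of possible features is at most a constant $f$. Put $q=h(z_0+1)$. For a set $\B$ of features, let $W(\B)$ consist of $q$ copies of each member of $\B$, glued along $Z_0$.

Let $\mathcal D$ be the class of graphs $J$ that have sets $Z_0\subseteq Z$ with $|Z_0|\le z_0$ and $|Z|\le z_0+f^2q$, a set $\B$ of features, and a union $R$ of components of $J-Z_0$ disjoint from $Z$, such that:
\begin{enumerate}
\item[(D1)] every component of $R$ is round and has all its features in $\B$;
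\item[(D2)] $J-V(R)-Z$ is $C_4$-free;
\item[(D3)] $(J-V(R))\cup W(\B)$ is $H$-free.
\end{enumerate}

\emph{The class $\mathcal D$ is certifiable.} There are boundedly many choices for $\B$. Condition (D3) depends only on the class of $(J-V(R),Z)$, so Lemma~\ref{lem:cactus} handles (D2) and (D3). Lemma~\ref{lem:dominated} handles diamonds and copies of $K_4$. For the cycles, check that their union is $2$-regular and triangle-free, orient them, and label each vertex with its own color and those of the next three vertices. Each list is verified against that of the successor, and the lists determine all the features.

\emph{Every $J\in\mathcal D$ is $H$-free.} Let $M$ be a model of $H$ in $J$, chosen so that its acyclic components are not subdivided. The graph $M-Z_0$ has at most $q$ components. We move $M$ into $(J-V(R))\cup W(\B)$, using at most one fresh copy of a feature per component of $M-Z_0$. This contradicts (D3).

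First consider a component of $M$ that contains a cycle and meets a cycle $C$ of $R$. If it lies in $C$, then it is a model of $C_3$ or $C_4$, and we replace it by a fresh $4$-cycle. Otherwise it contains a vertex $z\in Z_0$ with a neighbor in $C$. We replace it by a model inside the \banner\ formed by $z$ and a fresh $4$-cycle joined to $z$. Stars and brooms do not contain $P_5$. So every remaining component of $M-Z_0$ in $R$ is part of a diamond or a $K_4$, or is a path on at most four vertices of a cycle. We move it to a fresh copy of the corresponding feature.

\emph{Every $H$-free graph $J$ of the second kind is in $\mathcal D$.} Start with $R$ equal to the union of all round components of $J-Z_0$. While some feature belongs to at least one but fewer than $fq$ components of $R$, remove these components from $R$. This happens at most once per feature. Let $Z$ consist of $Z_0$ and one vertex of each removed component, and let $\B$ be the set of features of the remaining ones. Then (D1) and (D2) hold.

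Each member of $\B$ is a feature of at least $fq$ components of $R$. So we can assign to the copies of features in $W(\B)$ distinct components that have those features. A feature is obtained from its component, taken with its edges to $Z_0$, by deleting edges and by deleting or dissolving vertices outside $Z_0$. Thus $(J-V(R))\cup W(\B)$ is a topological minor of $J$, which gives (D3).
\end{proof}

Since $\ex(\F)=\bigcap_{H\in\F}\ex(H)$, Lemmas~\ref{lem:dp} and~\ref{lem:tame} give the result of this section.

\begin{theorem}\label{thm:single}
If every component of every graph in $\F$ is tame, then \TM{\F} can be solved in time $2^{\Oh(\tw)}\cdot n$.
\end{theorem}

\section{Lower bounds for the remaining patterns}\label{sec:lower}

In this section $h=|V(H)|$, and an instance of a deletion problem comes with a budget $\beta$. We call a problem \emph{hard} if it cannot be solved in time $2^{o(\tw\log\tw)}\cdot n^{\Oh(1)}$ unless the \ETH\ fails.

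In \textsc{$k\times k$ Permutation Independent Set}, we are given a graph on $[k]\times[k]$ and ask for a permutation $\pi$ of $[k]$ such that $\{(i,\pi(i)):i\in[k]\}$ is independent. Under the \ETH, it cannot be solved in time $2^{o(k\log k)}$~\cite{LMS}. We also use two results of~\cite{BST3}.

\begin{proposition}[Baste, Sau, and Thilikos~\cite{BST3}]\label{prop:known}
Let $H$ be a connected graph with an edge. Under the \ETH, neither \TM{\{H\}} nor \MD{\{H\}} can be solved in time $2^{o(\tw)}\cdot n^{\Oh(1)}$. If $H$ is $P_5$ or is not a minor of the \banner, then \MD{\{H\}} is hard.
\end{proposition}

Our reduction needs a gadget that compares two permutations. Let $J$ be a graph with $\Oh(k)$ vertices, disjoint vertex sets $A_1,\dots,A_k$, and further isolated vertices $c_1,\dots,c_k$. Let $\lambda\in\{1,2\}$. For permutations $\pi,\sigma$ of $[k]$, obtain $J(\pi,\sigma)$ by adding, for every $i$, $\lambda$ \emph{left connectors} with neighborhood $A_i\cup\{c_{\pi(i)}\}$ and one \emph{right connector} with neighborhood $A_i\cup\{c_{\sigma(i)}\}$. We call $J$ a \emph{tester} for $H$ if $J(\pi,\sigma)$ is $H$-free exactly when $\pi=\sigma$.

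\begin{lemma}\label{lem:tester}
If $H$ is connected and not tame, then a tester for $H$ can be constructed in polynomial time for every $k$.
\end{lemma}
\begin{proof}
If $\pi\ne\sigma$, then there are $i\ne i'$ with $\pi(i)=\sigma(i')=j$. We use this notation in all three cases below. A block of a graph is \emph{light} if it has at most one edge, or is a cycle of length at most four that is incident with at most one other edge. All other blocks are \emph{heavy}.

\emph{Case 1: $H$ has a heavy block.} Let $m$ be the largest number of edges of a heavy block of $H$. Call a block of any graph \emph{critical} if it is heavy and has at least $m$ edges. Root the block-cut tree of $H$ at a critical block, and let $B$ be a deepest critical block. Then $B$ has a vertex $y$ such that all other critical blocks lie in the component $H_0$ of $H-E(B)$ that contains $y$. Let $H_1=H-(V(H_0)\setminus\{y\})$, and let $xy$ be an edge of $B$.

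To build $J$, glue $H_0$ and $k$ copies of $H_1-xy$ at $y$. Attach a new vertex $a_i$ to the $i$-th copy $x_i$ of $x$, put $A_i=\{a_i\}$, and add $c_1,\dots,c_k$. Let $\lambda=1$.

If $\pi\ne\sigma$, there is a path from $x_i$ through $a_i$, $c_j$, and $a_{i'}$ to $x_{i'}$, and then through the $i'$-th copy of $B-xy$ to $y$. Together with $H_0$ and the $i$-th copy of $H_1-xy$, it forms a model of $H$.

In $J(\pi,\pi)$, the connectors lie on light $4$-cycles, and the blocks of the copies of $B-xy$ have fewer than $m$ edges. All vertices that come from $H$, except $y$, keep their degrees, and every $2$-connected block of $H$ through $y$ is already heavy in $H$. So the critical blocks of $J(\pi,\pi)$ are among those of $H$ other than $B$, and each has exactly $m$ edges. A model of $H$ would place every critical block of $H$ inside a critical block of $J(\pi,\pi)$ and use all its edges. There are too few such blocks, so $J(\pi,\pi)$ is $H$-free.

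\emph{Case 2: $H$ has a bridge $uv$ such that each component of $H-uv$ has at least two vertices, and either has at most $h-3$ vertices or contains a non-neighbor of its end of the bridge.} Then $h\ge5$. Let $J$ consist of $c_1,\dots,c_k$ and disjoint cliques $A_1,\dots,A_k$ of size $h-4$, and let $\lambda=1$. Every component of $J(\pi,\pi)$ has $h-1$ vertices, so this graph is $H$-free.

Each $A_i$ forms, with its two connectors, a $K_{h-2}$ minus the edge between the connectors. By assumption, each component of $H-uv$ embeds in this graph with its end of the bridge on either prescribed connector. If $\pi\ne\sigma$, put $u$ on the left connector of $A_i$ and $v$ on the right connector of $A_{i'}$, and route $uv$ through $c_j$.

\emph{Case 3: $H$ is a triangle with a pendant path of length two.} Let $J$ be edgeless, with $A_i=\{a_i\}$ and $\lambda=2$. Every component of $J(\pi,\pi)$ is a $K_{2,3}$, which has five vertices and no triangle, and so is $H$-free. If $\pi\ne\sigma$, then $a_i$, its two left connectors, and $c_j$ form a $4$-cycle, and a path of length two leads from $c_j$ to $a_{i'}$. This is a model of $H$.

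It remains to show that $H$ is tame if no case applies. Suppose that $H$ has a cycle $C$, which is then a light block. If $H=C$, we are done. Otherwise a single edge leaves $C$. It is a bridge, and we let $d$ be the number of vertices on its other side. If $d=1$, then $H$ is the \paw\ or the \banner. If $d\ge3$, or if $d=2$ and $C=C_4$, then Case~2 applies. If $d=2$ and $C=C_3$, then Case~3 applies.

Finally, suppose that $H$ is a tree but not a star. Then some edge has at least two vertices on each side. As Case~2 does not apply, one side has $h-2$ vertices, and its end of the edge is adjacent to all the others. So $H$ is a broom.
\end{proof}

\begin{lemma}\label{lem:connected}
If $H$ is connected and not tame, then \TM{\{H\}} is hard.
\end{lemma}
\begin{proof}
Note that $h\ge4$. Let $e_1,\dots,e_m$, with $m\ge1$, be the edges of an instance of \textsc{$k\times k$ Permutation Independent Set}. For $r\in[m]$ and $i,j\in[k]$, take Boolean variables $x_{rij},y_{rij},z_{rij}$. Impose the following equations over the integers:
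\[
y_{rij}=y_{r,i,j-1}+x_{rij},\quad z_{rij}=z_{r,i-1,j}+x_{rij},\quad y_{ri0}=z_{r0j}=0,\quad y_{rik}=z_{rkj}=1.
\]
Require also that the variables $x_{rij}$ at the two ends of $e_r$ are not both true. Write these constraints as clauses with at most three literals. The satisfying assignments correspond to the sequences $\pi_1,\dots,\pi_m$ of permutations such that $\pi_r$ does not select both ends of $e_r$.

\emph{Construction.} Let $B$ be a leaf block of $H$ with the fewest edges, with $B=H$ if $H$ has only one block. Let $a$ be the cut vertex of $H$ in $B$, or any vertex if $B=H$, and let $b\ne a$ be another vertex of $B$. A \emph{core} at $u$ is a new copy of $H-(V(B)\setminus\{a\})$ in which $u$ plays the role of $a$. A \emph{link} from $u$ to $u'$ is a new copy of $B$ in which $u,u'$ play the roles of $a,b$. A core at $u$ and a link from $u$ form a copy of $H$. We build a graph $G$ as follows.
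\begin{itemize}
\item For each variable $x$, add two literal vertices $x,\bar x$, a core at each, and a link from $x$ to $\bar x$.
\item To \emph{control} a vertex $u$ by a literal $\xi$ means to add a new vertex $u^*$ with a core, a link from $u^*$ to $u$, and a link from $\xi$ to $u^*$.
\item For each clause, add a copy of $H$. For each literal of the clause, control a different vertex of this copy by the negation of that literal.
\item For each $r\in[m-1]$, add a tester $J_r$. For all $i,j$, add $\lambda$ vertices controlled by $x_{rij}$ and one vertex controlled by $x_{r+1,i,j}$, each adjacent to the vertices $A_i\cup\{c_j\}$ of $J_r$.
\end{itemize}
Let $\beta$ be the number of variables plus the number of controlled vertices. The core at $x$ with the link to $\bar x$, for each variable $x$, and the core at $u^*$ with the link to $u$, for each controlled $u$, form $\beta$ disjoint copies of $H$.

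For fixed $r$, scanning $[k]\times[k]$ row by row gives a sequence of bags of $\Oh(k)$ variables that covers all clauses with index $r$, provided that we keep the two variables of $e_r$ in every bag. Add $J_{r-1}$ and $J_r$, when they exist, to all these bags, and concatenate the sequences. What remains of $G$ consists of pieces of bounded size, each attached within one bag. So $\tw(G)=\Oh(k)$, and $G$ has size polynomial in $k$.

\emph{From a deletion set to a permutation.} Let $|S|\le\beta$ and let $G-S$ be $H$-free. Then $S$ has exactly one vertex in each of the $\beta$ copies, and no other vertex. For each variable, the core of at least one of its two literals avoids $S$. Declare one such literal true.

Suppose that $u$ is controlled by a true literal $\xi$. The core at $\xi$ and the link from $\xi$ to $u^*$ form a copy of $H$, which $S$ can meet only in $u^*$. So $u^*\in S$, and hence $u\notin S$. It follows that every clause is satisfied, since otherwise its copy of $H$ would survive. We obtain permutations $\pi_1,\dots,\pi_m$, and $G-S$ contains each $J_r(\pi_r,\pi_{r+1})$. So the permutations are all equal, and they select an independent set.

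\emph{From a permutation to a deletion set.} Given a solution $\pi$, take the assignment with all $\pi_r=\pi$. Delete the false literals. For each controlled $u$, delete $u^*$ if its controlling literal is true, and delete $u$ otherwise. This deletes $\beta$ vertices, including an end of every link. The remainder of a link has fewer than $|E(B)|$ edges and is attached to the rest of the graph in at most one vertex.

No model of $H$ uses an edge of such a remainder. If $B$ is an edge, there is no edge to use. Otherwise $H$ has minimum degree at least two, and the remainder would have to contain a subdivision of a leaf block of $H$, contrary to the choice of $B$. Without these remainders, the graph is a disjoint union of the graphs $J_r(\pi,\pi)$ and of graphs with fewer than $h$ vertices, namely parts of cores and proper parts of clause copies. Hence it is $H$-free.
\end{proof}

We now pass to disconnected patterns. A component of $H$ is \emph{maximal}, for minors or for topological minors, if it is contained in this sense in no component that is not isomorphic to it.

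\begin{lemma}\label{lem:maximal}
For either containment relation, let $H_1$ be a maximal component of $H$. Then the deletion problem for $\{H_1\}$ reduces in polynomial time to that for $\{H\}$, with treewidth at most $\max\{\tw,h\}$.
\end{lemma}
\begin{proof}
Given $(G,\beta)$, put $N=h(\beta+1)$. Take $N$ disjoint copies of $G$, and $N\beta+h$ copies of each component of $H$ that is not isomorphic to $H_1$. The new budget is $N\beta$. A solution for $G$, repeated in every copy, leaves a graph that does not contain $H_1$. If $G$ has no solution, then $N\beta$ deletions can remove $H_1$ from at most $h\beta$ copies of $G$. So $h$ copies of $G$ still contain $H_1$, and $h$ copies of each other component are untouched. Thus $H$ survives.
\end{proof}

A connected topological minor of a tame graph is tame, with one exception: $P_5$ is contained in the \banner. This exception needs its own argument.

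\begin{lemma}\label{lem:exception}
Suppose that $H$ has $n_1\ge1$ components equal to the \banner\ and $n_2\ge1$ components equal to $P_5$, and that its other components are tame. Then \TM{\{H\}} is hard.
\end{lemma}
\begin{proof}
Run the construction of Lemma~\ref{lem:connected} with the cores, links, and clause copies of the \banner, but with the tester for $P_5$ from Case~2 of Lemma~\ref{lem:tester}. Cores are now $4$-cycles and links are edges. The resulting graph $G$ has $\beta$ disjoint copies of the \banner.

For a yes-instance, the $\beta$ deletions described there leave components with at most four vertices. Conversely, a set that meets every $P_5$ meets every \banner, so the argument given there turns $\beta$ deletions that make $G$ $P_5$-free into a solution. Thus $G$ can be made $P_5$-free with $\beta$ deletions exactly for yes-instances.

Put $N=h(\beta+1)$ and $g=n_1+n_2-1$. Let $G^*$ be the disjoint union of $N$ copies of $G$, of $N\beta+h$ copies of each other component of $H$, and of $g$ graphs each consisting of a \emph{hub} vertex joined by one edge to each of $N\beta+h$ disjoint $4$-cycles. The budget is $N\beta$, and $\tw(G^*)=\Oh(k)$.

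For a yes-instance, make every copy of $G$ $P_5$-free. Tame graphs other than the \banner\ are $P_5$-free, so every remaining $P_5$ uses a hub. Since $H$ contains $g+1$ disjoint copies of $P_5$, the remaining graph is $H$-free.

For a no-instance, delete at most $N\beta$ vertices, of which $d\le g$ are hubs. Each of the $g-d$ remaining hubs lies in a \banner. The copies of $G$ contain $N\beta$ disjoint copies of the \banner\ and lose at most $N\beta-d$ vertices, so $d$ of these survive. This gives $g$ disjoint copies of the \banner, which meet at most $d<h$ copies of $G$. As in Lemma~\ref{lem:maximal}, at least $h$ copies of $G$ still contain $P_5$, so there is a $P_5$ disjoint from all of them. Together with untouched copies of the other components, we obtain a model of $H$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph with at least one edge. Under the \ETH, the optimal running time for \TM{\{H\}} is
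\begin{itemize}
\item $2^{\Theta(\tw)}\cdot n^{\Oh(1)}$ if every component of $H$ is tame, and
\item $2^{\Theta(\tw\log\tw)}\cdot n^{\Oh(1)}$ otherwise.
\end{itemize}
The same holds for \MD{\{H\}} with ``tame and subcubic'' in place of ``tame''.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:general} and~\ref{thm:single}. For minors, we use that \MD{\{H\}} equals \TM{\F} for a finite $\F$, with $\F=\{H\}$ if $H$ is subcubic. Every maximal component of $H$ has an edge, so Proposition~\ref{prop:known} and Lemma~\ref{lem:maximal} exclude time $2^{o(\tw)}\cdot n^{\Oh(1)}$ for both problems.

Suppose that some component of $H$ is not tame. If a component that is maximal for topological minors is not tame, then \TM{\{H\}} is hard by Lemmas~\ref{lem:connected} and~\ref{lem:maximal}. Otherwise every component that is not tame is a $P_5$, the \banner\ is a component, and Lemma~\ref{lem:exception} applies.

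Now suppose that some component is not both tame and subcubic. The tame subcubic graphs are exactly the connected minors of the \banner\ other than $P_5$. If a component that is maximal for minors is not among them, then \MD{\{H\}} is hard by Proposition~\ref{prop:known} and Lemma~\ref{lem:maximal}. Otherwise all components are minors of the \banner, and one of them is $P_5$. Then $H$ is subcubic, the two problems coincide, and the previous paragraph applies.
\end{proof}

If $H$ has no edge, both problems are trivial: the optimum is $\max\{0,n-h+1\}$.

\section{Conclusions and further research}\label{sec:concl}

Theorem~\ref{thm:general} shows that forbidding topological minors never costs more than $2^{\Oh(\tw\log\tw)}$, and Theorem~\ref{thm:dichotomy} determines exactly when this cost is necessary for a single forbidden graph.

We have not classified collections of several graphs. Theorem~\ref{thm:single} gives a sufficient condition for a single-exponential algorithm, but the condition is not necessary. For example, $\ex(\{C_3,P_5\})$ consists of the forests whose components have diameter at most three, and this class is certifiable although $P_5$ is not tame. Is \TM{\F} hard whenever $\ex(\F)$ is not certifiable?

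We made no attempt to control the dependence on $h$. The constant in Theorem~\ref{thm:linear} involves Proposition~\ref{prop:disk} and several counts of traces and balls, and is very large. It would be interesting to determine its true growth. The optimal bases of the exponentials in Theorem~\ref{thm:single}, under the Strong \ETH, are also not addressed here.

\end{document}
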